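# Negative correlation rules out sparse Nash equilibria in random games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random two-player games with independent payoffs typically have a Nash equilibrium in which each player uses at most two strategies, so they can be solved by enumerating small supports. Experiments have long suggested that this approach deteriorates when the players' payoffs are negatively correlated, but rigorous explanations were limited to pure equilibria and to zero-sum games. We settle the question for Gaussian $n\times n$ games: for *every* fixed negative correlation, with high probability, every equilibrium uses a positive fraction of each player's strategies. More generally, every profile of effective size $m\le\delta n$ has a Nash gap of order at least $\sqrt{\log(n/m)/m}$. The proof preconditions the equilibrium inequalities with weights adapted to the candidate profile, and makes no assumption on how probability is spread over the support. A complementary greedy algorithm shows that the constant in the gap bound must be exponentially small in a power of the inverse correlation.

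## 1. Introduction

Computing a Nash equilibrium of a two-player game is PPAD-complete [6, 8], and yet simple methods solve many games quickly. A common explanation is *sparsity*: once the supports of an equilibrium are known, finding it is a linear program, so a game with a small-support equilibrium can be solved by enumeration. Bárány, Vempala and Vetta [2] made this explanation rigorous for games with independent Gaussian or uniform payoffs. Such games have, with high probability, an equilibrium with at most two strategies per player.

Independence, however, leaves out conflict of interest. The standard way to introduce it is to give the two payoffs at each outcome a correlation $\rho<0$. The resulting *covariance games* interpolate between independent payoffs ($\rho=0$) and zero-sum games ($\rho=-1$), and they are part of the GAMUT benchmark suite [15]. Porter, Nudelman and Shoham [17] found that support enumeration, which performs very well on most of that suite, becomes slow on these games when the correlation is negative. This leads to the following question:

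> *How much negative correlation can a large random game tolerate before its sparse equilibria disappear?*

Earlier work covers the extreme cases. Rinott and Scarsini [18] proved that pure equilibria proliferate when $\rho>0$ and disappear when $\rho<0$. Their result leaves open whether a slightly larger support suffices, as it does at $\rho=0$. For $\rho=-1$, Jonasson [12] proved that optimal strategies have linear support; see [5, 7] for related results on random zero-sum games.

For intermediate correlations, Berg and Weigt [3] used methods of statistical mechanics to describe the number and supports of *typical* equilibria. Such information cannot exclude a few sparse ones. Indeed, at $\rho=0$ the expected count is dominated by equilibria with linear support [14], even though sparse equilibria exist. To our knowledge, no previous result excludes small mixed supports for $-1<\rho<0$.

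**Our results & techniques.** We show that no fixed amount of negative correlation can be tolerated. Theorem 1 bounds the Nash gap from below, simultaneously for all profiles whose effective size is at most a small multiple of $n$. For $m\le\sqrt n$, the bound has the order $\sqrt{\log n/m}$ familiar from the sampling arguments of [1, 13]. Lower bounds against small supports were known for specially constructed games [1, 10]; ours holds for a typical game.

Theorem 2 deduces that every exact equilibrium has linear support. Consequently, enumeration by increasing support size takes exponential time, and any algorithm must read a constant fraction of the payoffs. Theorem 3 shows that the effect, although present for every $\rho<0$, is extremely small near $\rho=0$.

The main difficulty is that a mixed strategy can put weights of many different orders of magnitude on its support. A union bound over supports handles uniform weights, but it gains very little against such a hierarchy. We reweight the equilibrium inequalities so that light strategies enter in proportion to their probability, while heavy ones enter equally. We then decompose the resulting Gaussian test along nested submatrices. This last step is analogous to checking all subgraphs, rather than only the whole graph, when locating the threshold for a graph's appearance [4].

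Our results concern the structure of equilibria. We do not prove that covariance games are hard for all algorithms.

## 2. Problem setup and preliminaries

We consider two-player games with $n$ strategies per player and payoff matrices $A,B\in\mathbb R^{n\times n}$.

**Definition 1.** The game $(A,B)$ is a *covariance game* with correlation $\rho$ if the pairs $(A_{ij},B_{ij})$ are independent centered Gaussian vectors with unit variances and covariance $\rho$.

Throughout, $\rho=-r$ with $0<r\le1$. We measure the quality of a profile $(p,q)$ of mixed strategies by its *Nash gap*

$$
\operatorname{Gap}(p,q)=\max\Big\{\max_i(Aq)_i-p^\top Aq,\ \ \max_j(B^\top p)_j-p^\top Bq\Big\}.
$$

The gap is nonnegative, and it vanishes precisely at Nash equilibria.

**Definition 2.** The *effective size* of a mixed strategy $p$ is $m(p)=\lceil\|p\|_2^{-2}\rceil$. The effective size of a profile is $m(p,q)=\max\{m(p),m(q)\}$.

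**Example 2.1.** A uniform distribution on $k$ strategies has effective size $k$. A distribution that gives probability $1/2$ to one strategy has effective size at most $4$, however large its support is.

**Remark 1.** By the Cauchy–Schwarz inequality, $m(p)\le|\operatorname{supp}p|$. Lower bounds on effective size are therefore stronger than lower bounds on support size.

It is convenient to normalize in the Euclidean norm. We write

$$
x=p/\|p\|_2,\qquad y=q/\|q\|_2,\qquad X=\|x\|_1,\qquad Y=\|y\|_1 .
$$

Thus $x=Xp$ and $y=Yq$. With $m=m(p,q)$, we have $m/2\le\max\{X,Y\}^2\le m$. In particular, $x$ and $y$ belong to

$$
K_m=\{u\in\mathbb R^n:\ \|u\|_2\le1,\ \|u\|_1\le\sqrt m\}.
$$

**Notation.** We fix the constants

$$
H=\lceil1152/r^2\rceil,\qquad \varepsilon=4^{-H},\qquad \gamma=\varepsilon/1000,\qquad \delta=\exp(-\varepsilon^{-3}), \tag{1}
$$

which we have not tried to optimize. For an integer $1\le m\le\delta n$, we put

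$$
L=\log(n/m)\ge\varepsilon^{-3},\qquad \omega=\sqrt{2L}.
$$

The set of *scales* is $\mathcal S=\{2^{-h}:0\le h<H\}$, so that $1/s\le\varepsilon^{-1/2}$ for $s\in\mathcal S$. A *line* is a row or a column. Inequalities between vectors are coordinatewise.

## 3. Weighted tests and preconditioning

### 3.1. Uniform strategies

We start with an informal calculation that isolates the role of the correlation. Suppose that $p$ and $q$ are uniform on sets $S$ and $T$ of size $m$. Competition among the $n$ available responses forces the best-response values against $x$ and $y$ to be at least about $\omega$. At an equilibrium, the test

$$
\mathbf 1_S^\top Ay+x^\top B\mathbf 1_T \tag{2}
$$

is therefore at least about $2m\omega$. For fixed $S$ and $T$, this test is Gaussian with variance $2m(1-r)$. It reaches the required value with probability roughly $\exp(-2mL/(1-r))$, while there are only about $\exp(2mL)$ pairs of supports. Hence such an equilibrium should not exist.

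For nonuniform strategies with supports of size $k$, the variance of (2) becomes $2k-2rXY$. The saving $2rXY$ can be negligible compared with $k$. Nor can we simply discard the light strategies, since together they may contribute substantially to the payoffs of the heavy ones.

### 3.2. The preconditioned test

We instead give each line a weight. Fix a profile of effective size $m\le\delta n$, and assume that $X\le Y$. For $s\in\mathcal S$, set

$$
\theta=s/\sqrt m,\qquad \kappa=\varepsilon m/n,\qquad \eta=r\sqrt m/6 .
$$

The test is built in three steps.

1. *Weights.* Let $\lambda_i$ be the least integer power of $2$ that is at least $\max\{\kappa,\min\{1,x_i/\theta\}\}$. Define $\mu_j$ from $y_j$ in the same way.
2. *Rounding.* Obtain $\hat x_i$ by rounding $x_i$ down to a multiple of $\gamma\theta\lambda_i$. Obtain $\hat y_j$ by rounding $y_j$ down to a multiple of $\gamma\theta\mu_j$.
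3. *Tilting.* Put $\alpha=\lambda+\eta\hat x$.

The *preconditioned test* and its total weight are

$$
F=\alpha^\top A\hat y+\hat x^\top B\mu,\qquad W=\|\alpha\|_1+\|\mu\|_1 . \tag{3}
$$

At an approximate equilibrium, $F$ will be at least about $\omega W$. To bound $F$ from above, we give the entry $(i,j)$ the weight $\nu_{ij}=\min\{\lambda_i,\mu_j\}$ and introduce

$$
\sigma_{ij}^2=\alpha_i^2\hat y_j^2+\hat x_i^2\mu_j^2-2r\alpha_i\hat y_j\hat x_i\mu_j,
$$

$$
D=\sum_{i,j}\frac{\sigma_{ij}^2}{\nu_{ij}},\qquad P=\|\lambda\|_1+\|\mu\|_1 .
$$

Here $D$ is a weighted variance, and $P$ measures the number of lines involved in the test. The next lemma is deterministic. It shows that some scale always recovers a saving proportional to $m$.

**Lemma 1.** *Under the assumptions above:*

*(i) For every $s\in\mathcal S$, we have $\|\lambda\|_1,\|\mu\|_1\le4m/s$, and $x-\hat x$ and $y-\hat y$ belong to $4\gamma K_m$.*

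*(ii) For at least one $s\in\mathcal S$,*

$$
\tfrac12(D+P)\le W-\frac{r^2m}{36}+\varepsilon m . \tag{4}
$$

The proof is given in Appendix A.

## 4. Analysis and results

### 4.1. Main results

We begin with approximate equilibria, and then specialize to exact ones.

**Theorem 1** (Gap of sparse profiles). *Let $\rho\in[-1,0)$, and define $\varepsilon,\delta$ by (1). With probability at least $1-n^{-\varepsilon/2}$, every profile of effective size $m\le\delta n$ satisfies*

$$
\operatorname{Gap}(p,q)>\varepsilon\sqrt{\frac{2\log(n/m)}{m}} .
$$

For $m\le\sqrt n$, this is optimal up to a factor depending on $\rho$. Indeed, if both players mix uniformly over their first $m$ strategies, a Gaussian union bound gives a gap of at most $4\sqrt{\log n/m}$ with high probability.

**Theorem 2** (Exact equilibria). *Suppose that $\delta n\ge1$. With probability at least $1-n^{-\varepsilon/2}$, every Nash equilibrium $(p,q)$ satisfies*

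$$
|\operatorname{supp}p|=|\operatorname{supp}q|>\delta n,\qquad \min\{m(p),m(q)\}\ge\delta^{300}n .
$$

*Moreover, a randomized algorithm that reads at most $\delta^2n^2$ payoff pairs outputs an exact equilibrium with probability at most $n^{-\varepsilon/2}$.*

Together with [2, 18], Theorem 2 locates the transition exactly. For fixed $\rho\ge0$, the smallest equilibrium support has size at most two with high probability. For fixed $\rho<0$, it has size $\Theta(n)$. In the latter case, enumeration by increasing size inspects at least $\binom n{\lfloor\delta n\rfloor}=e^{\Omega(n)}$ supports.

The bounds also allow $\rho$ to depend on $n$. If $r\ge100/\sqrt{\log\log n}$, then $\varepsilon^{-3}\le\sqrt{\log n}$. With high probability, all equilibrium supports then have size at least $ne^{-\sqrt{\log n}}$.

The constant $\varepsilon$ in Theorem 1 is of the form $\exp(-O(r^{-2}))$. Our last result shows that it cannot be replaced by any fixed power of $r$.

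**Theorem 3** (Weak correlation). *Fix $0<r\le1/3200$, and put $\beta=\sqrt{200r}$. There is an algorithm that reads $O_r(n)$ payoff pairs and returns a profile with supports of size $\lfloor e^{1/\beta}\rfloor$. With probability tending to one, this profile satisfies*

$$
\operatorname{Gap}(p,q)\le4e^{-1/\beta}\sqrt{\frac{2\log(n/m)}{m}},\qquad m=m(p,q).
$$

The algorithm selects rows and columns alternately, as in the greedy search for large submatrices analyzed by Gamarnik and Li [11]. The strategies it produces have power-law weights.

### 4.2. Two uniform estimates

Besides Lemma 1, the proof of Theorem 1 uses two probabilistic estimates. The first controls rounding errors and best-response values.

**Lemma 2.** *Fix $1\le m\le\delta n$. With probability at least $1-(2H+4)e^{-mL}$, the following statements hold.*

*(i) For all $k\in\{m/s:s\in\mathcal S\}\cup\{m/\gamma^2\}$ and all $u,v\in K_k$,*

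$$
|u^\top Av|,\ |u^\top Bv|\le24\sqrt{kL}.
$$

*(ii) Every nonnegative $u\in K_m$ with $\|u\|_2=1$ satisfies*

$$
\max_i(Au)_i\ge(1-\varepsilon)\omega,\qquad \max_j(B^\top u)_j\ge(1-\varepsilon)\omega .
$$

The second bounds the preconditioned test. Its leading constant is what allows us to use an arbitrarily small saving in (4).

**Lemma 3.** *Fix $1\le m\le\delta n$ and $s\in\mathcal S$. With probability at least $1-e^{-\varepsilon mL}$, every profile of effective size $m$ with $X\le Y$ satisfies*

$$
F/\omega\le\tfrac12(D+P)+\varepsilon P+\varepsilon m .
$$

These lemmas are proved in Appendix B, and the theorems in Appendix C.

## 5. Conclusion

The sparse equilibria of Gaussian games do not survive any fixed negative correlation. This accounts, asymptotically, for the failure of small-support enumeration on covariance games.

Two questions remain. The optimal constant in Theorem 1 lies between $\exp(-O(r^{-2}))$ and $\exp(-\Omega(r^{-1/2}))$ as $r\to0$, and we do not know the correct exponent. It also remains open whether a different method finds exact equilibria in polynomial time for fixed $-1<\rho<0$.

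## Appendix A. Omitted proofs from Section 3

**Proof of Lemma 1.** The definition of the weights gives $\lambda_i\le1$ and

$$
\lambda_i\le2\max\{\kappa,\min\{1,x_i/\theta\}\}. \tag{A.1}
$$

Hence

$$
\|\lambda\|_2^2\le\|\lambda\|_1\le2X/\theta+2n\kappa\le4m/s .
$$

Since $0\le x-\hat x\le\gamma\theta\lambda$, we obtain $\|x-\hat x\|_1\le4\gamma\sqrt m$ and $\|x-\hat x\|_2\le2\gamma\sqrt s$. The same bounds hold for $\mu$ and $y-\hat y$. This proves (i).

For (ii), note that $\lambda_i<1$ implies $x_i\le\theta\lambda_i$, and similarly for $\mu_j$. Therefore

$$
\sum_{i:\lambda_i<1}\frac{\hat x_i^2}{\lambda_i}\le\theta X\le s,\qquad
\sum_{j:\mu_j<1}\frac{\hat y_j^2}{\mu_j}\le\theta Y\le s . \tag{A.2}
$$

We bound the three terms of $D$ separately. From $1/\nu_{ij}\le1/\lambda_i+\mathbf 1\{\mu_j<1\}/\mu_j$ and (A.2), we get

$$
\sum_{i,j}\frac{\alpha_i^2\hat y_j^2}{\nu_{ij}}\le\sum_i\frac{\alpha_i^2}{\lambda_i}+s\|\alpha\|_2^2 .
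$$

Expanding $\alpha=\lambda+\eta\hat x$ and using (A.2) again gives

$$
\sum_i\frac{\alpha_i^2}{\lambda_i}\le\|\lambda\|_1+2\eta\|\hat x\|_1+2\eta^2,\qquad
s\|\alpha\|_2^2\le2s\|\lambda\|_2^2+2\eta^2 .
$$

Exchanging rows and columns in the bound for $1/\nu_{ij}$ gives

$$
\sum_{i,j}\frac{\hat x_i^2\mu_j^2}{\nu_{ij}}\le\|\mu\|_1+s\|\mu\|_2^2 .
$$

For the cross term, we use $\mu_j/\nu_{ij}\ge1$, part (i), and $Y\ge\sqrt{m/2}$:

$$
\sum_{i,j}\frac{\alpha_i\hat y_j\hat x_i\mu_j}{\nu_{ij}}
\ge\eta\|\hat x\|_2^2\|\hat y\|_1
\ge\eta(1-4\gamma)^2(2^{-1/2}-4\gamma)\sqrt m
\ge\tfrac23\eta\sqrt m .
$$

Our choice of $\eta$ gives $4\eta^2-\tfrac43r\eta\sqrt m=-r^2m/9$. Since $W=P+\eta\|\hat x\|_1$, these estimates yield

$$
\tfrac12(D+P)\le W-\frac{r^2m}{18}+s\big(\|\lambda\|_2^2+\|\mu\|_2^2\big). \tag{A.3}
$$

It remains to choose the scale. By (A.1),

$$
s\|\lambda\|_2^2\le4n\kappa^2+4\sqrt m\sum_i\min\{\theta,x_i^2/\theta\},
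$$

and the analogous bound holds for $\mu$. As $s$ ranges over $\mathcal S$, the values of $\theta$ form a geometric progression with ratio $2$. Summing separately over $\theta\le t$ and $\theta>t$ shows that

$$
\sum_{s\in\mathcal S}\min\{\theta,t^2/\theta\}\le4t\qquad(t\ge0).
$$

Thus some $s\in\mathcal S$ satisfies

$$
s\big(\|\lambda\|_2^2+\|\mu\|_2^2\big)\le8n\kappa^2+\frac{16\sqrt m\,(X+Y)}{H}
\le\varepsilon m+\frac{32m}{H}\le\varepsilon m+\frac{r^2m}{36}.
$$

Substitution in (A.3) proves (4). ∎

## Appendix B. Auxiliary results from Section 4

We use three standard estimates.

- A $k\times k$ matrix $G$ of independent standard Gaussians satisfies $\mathbb P(\|G\|_{\mathrm{op}}>2\sqrt k+t)\le e^{-t^2/2}$ for $t\ge0$ [9, Theorem II.13].
- A standard Gaussian $Z$ satisfies $e^{-t^2/2}/(6t)\le\mathbb P(Z\ge t)\le e^{-t^2/2}$ for $t\ge1$.
- A binomial variable with mean $M$ is less than $M/2$ with probability at most $e^{-M/8}$.

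**Proof of Lemma 2.** Each listed value of $k$ is an integer with $k\ge m$ and $1\le\ell:=\log(n/k)\le L$. There are at most $\binom nk^2\le e^{4k\ell}$ submatrices of $A$ of size $k\times k$. Except with probability $e^{-k\ell}\le e^{-mL}$, they all have norm at most

$$
2\sqrt k+\sqrt{10k\ell}\le6\sqrt{kL}.
$$

Following [16], sort the coordinates of $u\in K_k$ by decreasing magnitude and divide them into blocks $u^{(1)},u^{(2)},\dots$ of size $k$, the last possibly smaller. Then $\|u^{(b+1)}\|_2\le\|u^{(b)}\|_1/\sqrt k$, so $\sum_b\|u^{(b)}\|_2\le2$. Decomposing both $u$ and $v$ in this way proves (i) for $A$, and the argument for $B$ is identical. The total failure probability is at most $2(H+1)e^{-mL}$.

For (ii), put $k=m/\gamma^2$ and $t=(1-\varepsilon/2)\omega$. Round the coordinates of $u$ down to multiples of $\gamma^2/\sqrt m$, obtaining $u'$. Then

$$
\|u-u'\|_1\le\sqrt m,\qquad \|u-u'\|_2^2\le\|u-u'\|_\infty\|u-u'\|_1\le\gamma^2 .
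$$

Hence $u-u'\in\gamma K_k$ and $\|u'\|_2\ge1-\gamma$. The vector $\sqrt m\,u'/\gamma^2$ has nonnegative integer entries with sum at most $k$. There are therefore at most $\binom{n+k}{k}\le e^{kL}$ possibilities for $u'$.

For fixed $u'$, the number of rows with $(Au')_i\ge t\|u'\|_2$ is binomial. Since $L\ge\varepsilon^{-3}$, its mean is at least

$$
\frac{ne^{-t^2/2}}{6t}\ge\frac{me^{3\varepsilon L/4}}{6\sqrt{2L}}\ge16kL .
$$

A union bound shows that, except with probability $e^{-kL}\le e^{-mL}$, every $u'$ has a set $I$ of $k$ such rows. Applying (i) to $\mathbf 1_I/\sqrt k$ and $(u-u')/\gamma$ gives

$$
\max_i(Au)_i\ge\frac1k\mathbf 1_I^\top Au\ge t(1-\gamma)-24\gamma\sqrt L\ge(1-\varepsilon)\omega .
$$

The same argument applies to $B^\top$. ∎

**Proof of Lemma 3.** Let $R=\lfloor\log_2(1/\kappa)\rfloor$, so that $R+1\le2L$. Every weight is of the form $2^{-\ell}$ with $0\le\ell\le R$.

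A *labelled set of size $J$* consists of $J$ lines, each with a weight in $\{1,\tfrac12,\dots,2^{-R}\}$ and a nonnegative integer label. We require the labels to sum to at most $(J+2m/s)/\gamma$. For a row with weight $\lambda_i$ and label $z_i$, set $\hat x_i=\gamma\theta\lambda_iz_i$. Treat columns in the same way.

These data determine $\alpha_i$, $\nu_{ij}$ and $\sigma_{ij}^2$ on the rectangle spanned by the lines of the set. They also determine the centered Gaussian variable

$$
Z=\sum_{i,j}\frac{\alpha_i\hat y_jA_{ij}+\hat x_i\mu_jB_{ij}}{\nu_{ij}},
\qquad
\operatorname{Var}Z=\sum_{i,j}\frac{\sigma_{ij}^2}{\nu_{ij}^2},
$$

where the sums run over that rectangle. An empty sum is zero.

We now count labelled sets. The number of choices of lines is at most

$$
\binom{2n}{J}\le(2en/m)^J(m/J)^J\le e^{JL+2J+m}.
$$

There are at most $(2L)^J$ choices of weights and at most $2^{J+(J+2m/s)/\gamma}$ choices of labels. The logarithm of the total is thus at most

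$$
JL+J\Big(3+\log(2L)+\frac1\gamma\Big)+m\Big(1+\frac2{\gamma s}\Big)\le JL+\varepsilon L(J+m).
$$

Here we used $L\ge\varepsilon^{-3}$ and $1/s\le\varepsilon^{-1/2}$. Since $\omega^2/2=L$, the Gaussian tail bound shows that every labelled set satisfies

$$
Z\le\omega\sqrt{\operatorname{Var}Z}\,\sqrt{(1+2\varepsilon)J+2\varepsilon m}
\le\frac\omega2\big(\operatorname{Var}Z+(1+2\varepsilon)J+2\varepsilon m\big), \tag{B.1}
$$

except with probability at most $\sum_{J\ge1}e^{-\varepsilon L(J+m)}\le e^{-\varepsilon mL}$.

Assume (B.1), and fix a profile. For $0\le\ell\le R$, take the $J_\ell$ lines of weight at least $2^{-\ell}$, with the labels given by the rounding in Section 3.2. A line of weight less than $1$ has label at most $1/\gamma$. The labels of the lines of weight $1$ sum to at most $(X+Y)/(\gamma\theta)\le2m/(\gamma s)$. We therefore have a labelled set; call its variable $Z_\ell$.

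Put $c_\ell=2^{-\ell-1}$ for $\ell<R$, and $c_R=2^{-R}$. Then $\sum_{\ell\ge h}c_\ell=2^{-h}$ for every $0\le h\le R$. An entry belongs to the $\ell$-th rectangle exactly when $\nu_{ij}\ge2^{-\ell}$. Consequently,

$$
\sum_\ell c_\ell=1,\qquad
\sum_\ell c_\ell J_\ell=P,\qquad
\sum_\ell c_\ell Z_\ell=F,\qquad
\sum_\ell c_\ell\operatorname{Var}Z_\ell=D .
$$

Averaging (B.1) with the coefficients $c_\ell$ proves the lemma. ∎

## Appendix C. Proofs of Theorems 1–3

**Proof of Theorem 1.** We may assume that $\delta n\ge1$. Let $\mathcal E$ be the event on which Lemmas 2 and 3 hold for all $m\le\delta n$ and $s\in\mathcal S$, with Lemma 3 also holding after exchanging the players. For these values of $m$,

$$
m\log(n/m)\ge\log n+(m-1)(\varepsilon^{-3}-1).
$$

As $\log n\ge\varepsilon^{-3}$, it follows that

$$
\mathbb P(\mathcal E^c)\le(4H+4)\sum_{m\le\delta n}e^{-\varepsilon m\log(n/m)}
\le(8H+8)n^{-\varepsilon}\le n^{-\varepsilon/2}.
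$$

Work on $\mathcal E$, and suppose that a profile of effective size $m\le\delta n$ has gap at most $\varepsilon\omega/\sqrt m$. By symmetry, assume that $X\le Y$. Choose $s$ as in Lemma 1(ii). Since $P\le8m/s$, Lemma 3 gives

$$
F/\omega\le W-\frac{r^2m}{36}+\frac{10\varepsilon m}{s}. \tag{C.1}
$$

We derive a conflicting lower bound. Write $\lambda=\lambda'+\lambda''$, where $\lambda_i'=\min\{\lambda_i,2x_i/\theta\}$. By (A.1), we have $0\le\lambda_i''\le2\kappa$, so $\lambda''\in2\varepsilon\sqrt m\,K_m$. Lemma 2(i) yields

$$
|\lambda''^{\top}Ay|\le48\varepsilon m\sqrt L\le34\varepsilon m\omega .
$$

The remaining part $\alpha'=\alpha-\lambda''$ satisfies

$$
0\le\alpha'\le(3\sqrt m/s)\,x,\qquad \|\alpha'\|_1\ge\|\alpha\|_1-2\varepsilon m .
$$

Let $v=\max_i(Ay)_i$. Each difference $v-(Ay)_i$ is nonnegative, so

$$
\sum_i\alpha_i'\big(v-(Ay)_i\big)
\le\frac{3\sqrt m}{s}\,XY\operatorname{Gap}(p,q)
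\le\frac{3\varepsilon m\omega}{s}.
$$

By Lemma 2(ii), $v\ge(1-\varepsilon)\omega$. Combining these estimates, we obtain

$$
\alpha^\top Ay/\omega\ge(1-\varepsilon)\|\alpha\|_1-39\varepsilon m/s .
$$

The same argument for the column player gives

$$
x^\top B\mu/\omega\ge(1-\varepsilon)\|\mu\|_1-39\varepsilon m/s .
$$

It remains to account for rounding. By Lemma 1(i), both $\alpha$ and $\mu$ belong to $5\sqrt{m/s}\,K_{m/s}$. Both rounding errors belong to $4\gamma K_{m/s}$. Hence Lemma 2(i) gives

$$
|\alpha^\top A(y-\hat y)|+|(x-\hat x)^\top B\mu|
\le960\gamma(m/s)\sqrt L\le\varepsilon\omega m/s .
$$

Since $W\le9m/s$, we conclude that

$$
F/\omega\ge(1-\varepsilon)W-79\varepsilon m/s\ge W-88\varepsilon m/s. \tag{C.2}
$$

Together, (C.1) and (C.2) imply $r^2/36\le98\varepsilon/s\le98\cdot2^{-H}$. This is impossible, because $2^H>H^2>3528/r^2$. ∎

**Proof of Theorem 2.** Let $S,T$ be the supports of an equilibrium. The columns of $A_{S,T}$, together with the all-ones vector, are linearly dependent. If $|S|>|T|$, this has probability zero. By symmetry and a union over supports, almost surely every equilibrium has $|S|=|T|$. On $\mathcal E$, Theorem 1 and Remark 1 therefore give $|S|=|T|>\delta n$.

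For the effective sizes, let $k=\lfloor\delta n\rfloor$, so that $\log(n/k)\le\varepsilon^{-3}+1$. There is nothing to prove for $p$ unless $m(p)\le k$. In that case, choose $T'\subseteq T$ of size $k$. Every column of $T'$ is a best response. Lemma 2, used with the parameters $m(p)$ and $k$, gives

$$
(1-\varepsilon)\sqrt{2\log(n/m(p))}
\le\frac1k\,x^\top B\mathbf 1_{T'}
\le24\sqrt{\varepsilon^{-3}+1}.
$$

Thus $\log(n/m(p))\le300\varepsilon^{-3}$, as claimed. The argument for $q$ is the same.

Finally, suppose that an algorithm outputs supports with $|S|\ge2$ and has not read some entry $(i,j)\in S\times T$. Choose another row $i'\in S$. Conditional on the algorithm's randomness and on the entries it has read, $(Aq)_i-(Aq)_{i'}$ is a nondegenerate Gaussian variable. It is almost surely nonzero, so the output is not an equilibrium. Up to a null event, a correct output on $\mathcal E$ therefore requires reading all $|S||T|>\delta^2n^2$ entries of $S\times T$. ∎

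**Proof of Theorem 3.** We construct a small deterministic game, and then locate an approximate scaled copy of it inside $(A,B)$.

*Step 1: The weights.* Note that $\beta\le1/4$ and $r=\beta^2/200$. Put

$$
k=\lfloor e^{1/\beta}\rfloor,\qquad
\tau_i=(i+1)^{\beta-1}\quad(0\le i\le k),\qquad
z_i=\sqrt{\tau_{i-1}-\tau_i}\quad(1\le i\le k).
$$

Then $\sum_{j\le i}z_j^2=1-\tau_i\ge1/3$ for $i\ge1$. The inequality $(1+1/i)^{1-\beta}\le1+(1-\beta)/i$ gives the first estimate below, and the other two follow from it:

$$
iz_i^2\le(1-\beta)\tau_i,\qquad
z_i\le i^{\beta/2-1}\le2\tau_i,\qquad
\sum_{i=2}^kz_i\le\frac{2k^{\beta/2}}{\beta}\le\frac4\beta . \tag{C.3}
$$

Define $u_k,w_k,u_{k-1},w_{k-1},\dots,u_2,w_2$, in this order, by

$$
u_i(1-\tau_i)=rz_i\sum_{j>i}(1+w_j)z_j,\qquad
w_j(1-\tau_{j-1})=rz_j\sum_{i\ge j}(1+u_i)z_i .
$$

Backward induction using (C.3) gives

$$
0\le u_i,w_i\le48r\tau_i/\beta=0.24\,\beta\tau_i<1 .
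$$

*Step 2: The target game.* Define $k\times k$ matrices $a,b$ by

$$
\begin{aligned}
a_{ij}&=(1+u_i)z_j, & b_{ij}&=z_i-ra_{ij} &&(j\le i,\ i\ge2),\\
b_{ij}&=(1+w_j)z_i, & a_{ij}&=z_j-rb_{ij} &&(i<j),
\end{aligned}
$$

and

$$
a_{11}=z_1+r\sum_{j\ge2}(1+w_j)z_j,\qquad
b_{11}=z_1+r\sum_{i\ge2}(1+u_i)z_i .
$$

Substituting the defining relations for $u$ and $w$ gives

$$
az=b^\top z=(1-\tau_k)\mathbf 1 . \tag{C.4}
$$

The density of a payoff pair at $(\xi,\zeta)$ is proportional to $e^{-c(\xi,\zeta)/2}$, where

$$
c(\xi,\zeta)=\xi^2+\frac{(\zeta+r\xi)^2}{1-r^2}=\zeta^2+\frac{(\xi+r\zeta)^2}{1-r^2}.
$$

Assign the entries with $j\le i$ to row $i$, and those with $i<j$ to column $j$. The *cost* of a line is the sum of $c(a_{ij},b_{ij})$ over its assigned entries. We claim that every cost is less than $1$.

For $i\ge2$, the cost of row $i$ is

$$
(1+u_i)^2(1-\tau_i)+\frac{iz_i^2}{1-r^2}
\le1-\tau_i+3u_i+(1-\beta+2r^2)\tau_i<1 .
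$$

For $j\ge2$, column $j$ has cost $(1+w_j)^2(1-\tau_{j-1})+(j-1)z_j^2/(1-r^2)$, which satisfies the same bound. Column $1$ has cost zero. Finally, $a_{11},b_{11}\le z_1+\beta/25$ and $2z_1^2=2-2^\beta\le1-\beta\log2$. The cost of row $1$ is therefore at most

$$
\frac{2(z_1+\beta/25)^2}{1-r}\le\frac{1-\beta/2}{1-r}<1 .
$$

*Step 3: The search.* Put $\omega_0=\sqrt{2\log n}$. Partition the rows of $(A,B)$ into $k$ pools of size at least $\lfloor n/k\rfloor$, and do the same for the columns. Select a column $J_1$, a row $I_1$, a column $J_2$, and so on, with $I_i$ and $J_i$ taken from the $i$-th pools. At each step, take the first candidate whose payoffs against the previously selected lines are within $1$ of the corresponding entries of $\omega_0(a,b)$. If there is no such candidate, take the first line of the pool.

Each step examines only unread entries. A candidate for a line of cost $c_0<1$ succeeds with probability at least $n^{-c_0-o(1)}$, independently of the other candidates. Thus all $2k$ steps succeed with probability tending to one, and $O(kn)$ payoff pairs are read.

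Place the weights $z/\|z\|_1$ on the selected rows and columns. By (C.4), each selected line has payoff $\omega_0\sqrt{1-\tau_k}+O_r(1)$ against the opponent's Euclidean-normalized strategy.

To control the other lines, fix a row. When $J_j$ is chosen, its entry in that row is still unread, unless the row has already been selected. In the latter case, replace the entry by an independent standard Gaussian for the purpose of the analysis. The resulting $k$ variables are independent standard Gaussians, and they agree with the actual $A$-entries if the row is never selected. The same reasoning applies to columns and $B$. By a union bound, with probability tending to one, every unselected line has normalized payoff at most $\omega_0+1$.

Here $X=Y\ge\sqrt{m/2}$, $m\le k$, and $\tau_k\le e^{1-1/\beta}$. Hence, for all sufficiently large $n$,

$$
\operatorname{Gap}(p,q)\le\frac{\tau_k\omega_0+O_r(1)}{Y}
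\le4e^{-1/\beta}\sqrt{\frac{2\log(n/m)}{m}} .\qquad∎
$$
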